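\documentclass[aps,twocolumn,eqsecnum]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{Transmission through a L\'{e}vy glass for every arrangement of the spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'{e}vy glass is a scattering slab of thickness $L$ containing transparent spheres, with radii chosen to give a step size distribution $p(s)\propto 1/s^{1+\alpha}$. Simulations of particular packings have shown that the transmission probability $T\propto 1/L^{\gamma}$ can scale diffusively ($\gamma=1$) while the second moment of $p(s)$ diverges ($\alpha<2$). We prove that this happens for \textit{every} packing, in every dimension $d\geq 2$: an upper bound on $T$ is set by a moment of order $2-\epsilon$, with $\epsilon>0$ independent of the packing. The threshold above which all packings are diffusive lies strictly between $\alpha=1$ and $\alpha=2$, and in two dimensions it is at least $1.694$. Clustering the spheres can even make the glass more transparent than a L\'{e}vy walk ($\gamma<\alpha/2$), although the same spheres placed at random are diffusive for all $\alpha>0$.
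\end{abstract}
\maketitle

\section{Introduction}

A ray that crosses a transparent sphere in a scattering medium makes a step of the order of the radius. A power law distribution of radii therefore produces a step size distribution $p(s)\propto 1/s^{1+\alpha}$, whose second moment diverges for $\alpha<2$. Barthelemy, Bertolotti, and Wiersma \cite{Bar08} made such a L\'{e}vy glass. They measured a transmission probability $T\propto 1/L^{\gamma}$ with $\gamma\approx 0.5$ at $\alpha=1$, where ordinary diffusion would give $\gamma=1$.

If the steps were independent, the ray would perform a L\'{e}vy walk. Then $\gamma=\alpha/2$ if it starts with a scattering event at the entrance (nonequilibrium initial conditions) and $\gamma=\max(0,\alpha-1)$ if it arrives from far away (equilibrium initial conditions) \cite{Dav97,Gro12}. In both cases $\gamma<1$ for all $\alpha<2$.

In the glass the steps are correlated, because a ray tends to cross the same sphere many times. In one dimension this lowers the threshold for diffusion to $\alpha=1$ \cite{Bee09,Bur10}. Buonsante, Burioni, and Vezzani \cite{Buo11} found the same threshold on self-similar lattices in two and three dimensions (2D and 3D). Groth, Akhmerov, and Beenakker \cite{Gro12} simulated random packings. Their exponent $\gamma$ stays well above $\alpha/2$ and reaches unity near $\alpha=1.5$, so that diffusive scaling coexists with a divergent second moment. Burioni, Ubaldi, and Vezzani \cite{Bur14} attributed the difference between $1.5$ and $1$ to finite-size effects, and inferred that at a fixed filling fraction diffusion eventually prevails for any $\alpha$. For equal spheres, Svensson \textit{et al.} \cite{Sve14} found that the diffusion constant saturates as the radius grows. In $d\geq 2$ dimensions these conclusions rest on simulations and scaling arguments for particular packings.

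Here we prove that the coexistence found in Ref.\ \cite{Gro12} holds for every packing, random or not, once $\alpha$ is close enough to $2$. It is a consequence of the roundness of the spheres. Two other features of the earlier work, the threshold $\alpha=1$ and the inequality $\gamma>\alpha/2$, turn out to depend on the arrangement.

In Sec.\ \ref{sec_glass} we define the model, state the results, and derive them for arbitrary, clustered, and random packings. We compare with simulations and experiments in Sec.\ \ref{sec_compare} and conclude in Sec.\ \ref{sec_conclude}. The two estimates on which the general bound rests are proved in Appendices \ref{app_toll} and \ref{app_touch}.

\section{Arbitrary versus random L\'{e}vy glass}
\label{sec_glass}

\subsection{Construction}

The slab $0<x_{1}<L$ has period $W\geq L$ in the other $d-1$ directions, cross section $A=W^{d-1}$, and volume $V=AL$. Sums over all spheres and integrals over the slab refer to one period. A \textit{packing} is any collection of non-overlapping solid spheres inside the slab, with radii between $2$ (which fixes the unit of length) and $L/4$. The spheres may touch. This is the constrained geometry of Ref.\ \cite{Gro12}.

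In a L\'{e}vy glass the number of radii in any interval is $V\int n(r)\,dr+O(1)$, with
\begin{equation}
n(r)=\nu\, r^{-d-\alpha},\quad 2\leq r\leq L/4.\label{nr}
\end{equation}
Whenever we use this distribution, we take $W$ so large (depending on $L$) that the $O(1)$ is negligible. The largest spheres occupy a volume fraction of order $\theta=\nu L^{1-\alpha}$. In terms of the total filling fraction $f$, this is of order $f$ for $\alpha<1$, $f/\ln L$ for $\alpha=1$, and $fL^{1-\alpha}$ for $\alpha>1$.

The letters $C$ and $c$ denote positive constants, which may change from line to line. They never depend on $L$, $W$, or the arrangement.

We need two geometric facts. First, take two non-overlapping spheres, the smaller of radius $\rho$, and let $0<s\leq\rho$. The points within distance $s$ of both form a \textit{lens}, and
\begin{equation}
\text{lens}\subset\text{cylinder of height }2s,\text{ radius }2\sqrt{\rho s}.\label{lens}
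\end{equation}
Indeed, a tangent plane of the smaller sphere separates the two. The lens lies within $s$ of this plane, so its squared distance to the axis is at most $(\rho+s)^{2}-(\rho-s)^{2}$. The larger sphere may be a half-space.

Second, for disjoint closed sets $B,F$ define
\begin{equation}
\sigma=\dist(\cdot,B)+\dist(\cdot,F),\quad v=\dist(\cdot,B)/\sigma.\label{sigma}
\end{equation}
Then $v=0$ on $B$ and $v=1$ on $F$. Since both distances have Lipschitz constant $1$,
\begin{equation}
|v(x)-v(x')|\leq|x-x'|/\sigma(x').\label{vlip}
\end{equation}

\subsection{Dynamics}

As in Ref.\ \cite{Gro12}, a ray moves on a straight line through the spheres and is scattered isotropically between them, with a fixed mean free path $l_{\rm mfp}$. The face $x_{1}=0$ is illuminated diffusely. The incident lines $\ell$, with entry point $y$ and direction $\omega$, thus have the probability measure $d\mu\propto\omega_{1}\,d\omega\,dy$. For a function $G\geq 0$ on the slab,
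\begin{equation}
\int d\mu\int_{\ell}G\,ds=\frac{C}{A}\int G\,dx,\label{lines}
\end{equation}
and the lines that cross a surface element $d\Sigma$ have measure at most $C\,d\Sigma/A$.

On each line we use the optical depth $\tau$ as coordinate. It is constant inside the spheres and grows as $d\tau=ds/l_{\rm mfp}$ elsewhere, including outside the slab. The slab corresponds to $0<\tau<\tau_{\ell}$. Call a bounded function $u(x)$ a \textit{trial function} if $u=0$ to the left of the slab and $u=1$ to the right. Define
\begin{align}
{\cal E}[u]&=\int d\mu\,Q_{\ell}[u],\\
Q_{\ell}[u]&=\iint_{\tau<\tau'}e^{\tau-\tau'}[u(\tau')-u(\tau)]^{2}\,d\tau\,d\tau'.
\end{align}
The Dirichlet principle for reversible Markov chains \cite{Doy84} takes the form
\begin{equation}
T=\min_{u}{\cal E}[u].\label{dirichlet}
\end{equation}

To see this, let $P(x)$ be the probability that a ray scattered at $x$ leaves through the right face, extended to a trial function. It equals its own average over one flight. The associated bilinear form ${\cal E}[P,w]$ therefore vanishes for every bounded $w$ supported in the slab. It follows that ${\cal E}[u]={\cal E}[P]+{\cal E}[u-P]$, and that
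\begin{equation}
{\cal E}[P]={\cal E}[P,1_{x_{1}>0}]=\int d\mu\int_{0}^{\infty}e^{-\tau}P\,d\tau=T.
\end{equation}

On a single line the same argument shows that $Q_{\ell}$ is minimized by $u=(1+\tau)/(2+\tau_{\ell})$, with minimum $2/(2+\tau_{\ell})$. Hence
\begin{equation}
T\geq\int d\mu\,\frac{2}{2+\tau_{\ell}}\geq\frac{c}{L},\label{lower}
\end{equation}
where the last step uses Jensen's inequality and Eq.\ \eqref{lines}.

For upper bounds we use the energy $E[u]=\int|\nabla u|^{2}dx$ of a Lipschitz trial function. If $u$ is absolutely continuous in $\tau$, the Cauchy--Schwarz inequality gives $Q_{\ell}[u]\leq 2\int(du/d\tau)^{2}d\tau$. Therefore
\begin{equation}
T\leq CE[u]/A\quad\text{if $u$ is constant on each sphere.}\label{upper1}
\end{equation}
Such a $u$ need not exist when spheres touch. We then use the \textit{core} of a sphere, the concentric sphere of radius $r-1$. Appendix \ref{app_touch} shows that, for $0\leq u\leq 1$,
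\begin{equation}
T\leq C\Lambda E[u]/A\quad\text{if $u$ is constant on each core.}\label{upper2}
\end{equation}
Here $\Lambda=1$ for $d\geq 3$ and $\Lambda=\ln L$ for $d=2$. The logarithm is absent if the spheres keep a fixed minimal distance.

\subsection{Transmission probability}

We set $\gamma=-\lim_{L\to\infty}\ln T/\ln L$. If the limit does not exist, bounds on $\gamma$ refer to all limit points. The main result is the following.

\medskip\noindent\textbf{A. Arbitrary packing.} \textit{For every $d\geq 2$ there is an $\epsilon=\epsilon(d)>0$ such that every packing satisfies}
\begin{equation}
\frac{c}{L}\leq T\leq\frac{C\Lambda}{L}\Bigl(1+\frac{1}{V}\sum_{B}r_{B}^{\,d+1-\epsilon}\Bigr).\label{resultA}
\end{equation}
\textit{The sum runs over the spheres $B$, of radius $r_{B}$. The constants depend only on $d$ and $l_{\rm mfp}$.}
\medskip

A sphere is hit in proportion to $r^{d-1}$ and gives a step of order $r$. The sum is thus the moment of order $2-\epsilon$ of the steps through the spheres. Independent steps would give the second moment in its place.

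Since $f\leq 1$, every packing has $T\leq C\Lambda L^{-\epsilon}$. Substitution of Eq.\ \eqref{nr} gives, for any arrangement,
\begin{equation}
1\geq\gamma\geq\min\{1,\;\max(0,\alpha-1)+\epsilon\}.\label{gammaA}
\end{equation}
In particular, \textit{every L\'{e}vy glass with $2-\epsilon<\alpha<2$ has $\gamma=1$.}

In the opposite direction, call $\delta\in(d-1,d)$ \textit{admissible} if the layer $0<x_{1}<1$ can be filled, up to zero volume, by a laterally periodic family of non-overlapping spheres with $\sum_{i}\rho_{i}^{\delta}<\infty$ per period. Admissible values exist in every dimension (Sec.\ \ref{sec_cluster}).

\medskip\noindent\textbf{B. Clustered packing.} \textit{Let $\delta$ be admissible, $\alpha\geq\delta-d+1$, and $0<f\leq 2^{-d-3}$. The spheres of Eq.\ \eqref{nr} can be arranged so that $T\geq c\,\theta L^{d-1-\delta}$. At fixed $f$ this gives}
\begin{equation}
\gamma\leq\max(0,\alpha-1)+\delta-d+1.\label{gammaB}
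\end{equation}

Let $\alpha_{c}$ be the threshold above which all arrangements have $\gamma=1$. Results A and B show that
\begin{equation}
1<1+d-\delta\leq\alpha_{c}\leq 2-\epsilon<2.\label{alphac}
\end{equation}

For comparison we also treat the construction of Ref.\ \cite{Gro12}, with an unlimited number of attempts per sphere. The spheres are inserted from the largest to the smallest, each uniformly among the positions that are still allowed. Let $\chi_{a}=1$ if at every step the allowed centers fill a volume of at least $aV$, and $\chi_{a}=0$ otherwise.

\medskip\noindent\textbf{C. Random packing.} \textit{For any list of radii and any $a>0$,}
\begin{equation}
\langle\chi_{a}T\rangle\leq Ce^{Cf/a}/L.\label{resultC}
\end{equation}
\textit{If $f\leq 2^{-d-2}$, then $\chi_{1/4}=1$ always, and $\langle T\rangle$ scales diffusively for every $\alpha>0$.}

\subsection{Arbitrary packing}

The lower bound in Eq.\ \eqref{resultA} is Eq.\ \eqref{lower}. For the upper bound we build a trial function as a weighted distance from the left face. Paths (always polygonal) cross a core at no cost, and we compensate by a toll that is levied around it. Charging a path for the holes it visits is an idea from Schramm's transboundary extremal length \cite{Sch95}. The new ingredient is the size of the toll.

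The cores have radii at least $1$ and mutual distances at least $2$. Appendix \ref{app_toll} provides an $\epsilon>0$ and, for each core $B$ of radius $r$, a bounded function $g_{B}\geq 0$ with three properties:
\begin{itemize}
\item It vanishes on all cores and at distances $\geq r/4$ from $B$.
\item Every path from $B$ to a point at distance $\geq r/4$ from $B$ has $\int g_{B}\,ds\geq 1$.
\item It satisfies $\int g_{B}^{2}\,dx\leq Cr^{d-1-2\epsilon}$.
\end{itemize}
We give periodic images of a core the same toll.

Let $v$ be a Lipschitz function with local slope at most $G$. The values of $v$ along a path $\Gamma$ from $x$ to $x'$ cover an interval, so
\begin{equation}
|v(x)-v(x')|\leq\int_{\Gamma\setminus{\rm cores}}G\,ds+\sum_{B\text{ met by }\Gamma}{\rm osc}_{B}\,v,\label{cover}
\end{equation}
where ${\rm osc}_{B}\,v=\max_{B}v-\min_{B}v$. Take $v=x_{1}$ and
\begin{equation}
g=1_{\text{outside cores}}+\sum_{B}2r_{B}\,g_{B}.
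\end{equation}
A path from one face to the other pays the toll of every core that it meets, because one of its endpoints is at least $L/4$ away from that core. By Eq.\ \eqref{cover} it has $\int g\,ds\geq L$.

Let $u(x)$ be the infimum of $L^{-1}\int g\,ds$ over paths from the left half-space to $x$, truncated at $1$. This is a Lipschitz trial function. It is constant on each core and has $|\nabla u|\leq g/L$ almost everywhere.

Group the cores into octaves $2^{k}\leq r_{B}<2^{k+1}$. Within one octave the supports of the tolls overlap at most $C$ times. The triangle inequality in $L^{2}$ gives
\begin{equation}
\|g\|\leq\sqrt{V}+C\sum_{k\geq 0}2^{-k\epsilon/2}\Bigl(\sum_{B\in\text{octave }k}r_{B}^{\,d+1-\epsilon}\Bigr)^{1/2}.
\end{equation}
Hence $\|g\|^{2}\leq C(V+\sum_{B}r_{B}^{\,d+1-\epsilon})$, and we may enlarge $r_{B}$ to the radius of the full sphere. Substitution of $E[u]\leq\|g\|^{2}/L^{2}$ into Eq.\ \eqref{upper2} proves result A.

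\subsection{Clustered packing}
\label{sec_cluster}

To see that admissible exponents exist, inscribe a sphere in the unit cube. Divide the remainder into maximal dyadic cubes, of sides $s_{j}$. There are $O(s^{1-d})$ cubes of side $s$, so $\sum_{j}s_{j}^{\delta}$ is finite and continuous for $\delta>d-1$. It is less than $1$ at $\delta=d$, and hence also at some $\delta<d$. Repeating the construction in every subcube fills the unit cube with spheres that have $\sum_{i}\rho_{i}^{\delta}<\infty$.

Now fix a filling of the unit layer with exponent $\delta$. Choose
\begin{equation}
m=\lfloor c_{0}\theta A/L^{d-1}\rfloor
\end{equation}
cubes $\Omega_{j}$ of side $L$ that span the slab, with $c_{0}$ a small constant. In a wide slab $m\geq L$. For small $c_{0}$, the boxes obtained by tripling the lateral sides of the $\Omega_{j}$ can be taken disjoint, with total volume at most $V/8$.

For cube $j$, divide the slab into four layers of thickness $b_{j}$, $L/2-b_{j}$, $b_{j}$, $L/2-b_{j}$. The $b_{j}$ are equally spaced in $[L/8,3L/8]$. Put a scaled copy of the filling in each layer, and call the spheres that meet $\Omega_{j}$ \textit{slots}. Their radii $\rho$ are at most $3L/16$, and $\sum\rho^{\delta}\leq CL^{\delta}$ in each cube. Into every slot with $R=\lfloor\rho\rfloor\geq 3$ we put a sphere from the list with radius in $[R-1,R)$.

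The list contains enough spheres. A sphere $i$ of the filling can produce a slot with $\lfloor\rho\rfloor=R$ only if $\rho_{i}\geq R/L$, and there are at most $C(L/R)^{\delta}$ of these. Each does so for at most $Cm/R$ values of $j$, because the $b_{j}$ are equally spaced. The demand is therefore at most $CmL^{\delta}R^{-\delta-1}$, while the supply is at least $cV\nu R^{-d-\alpha}$. The ratio is at most
\begin{equation}
Cc_{0}(R/L)^{\alpha+d-1-\delta}\leq 1
\end{equation}
for small $c_{0}$.

The remaining spheres are inserted from the largest to the smallest, with centers in $L/4<x_{1}<3L/4$ and outside the tripled boxes. Those inserted earlier exclude a volume of at most $2^{d}fV\leq V/8$, so there is always room.

An empty slot contributes at most $C\rho^{d}$ to the scattering volume, with $\rho<3$. A filled slot contributes at most $C\rho^{d-1}$, with $\rho\geq 3$. Both are at most $C\rho^{\delta}$, so the scattering volume in $\Omega_{j}$ is at most $CL^{\delta}$.

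The lines that cross the slab inside $\Omega_{j}$ have measure at least $cL^{d-1}/A$. By Eq.\ \eqref{lines} their mean optical depth is at most $CL^{\delta-d+1}$. We apply Jensen's inequality to these lines in Eq.\ \eqref{lower} and sum over $j$. This gives $T\geq c\,\theta L^{d-1-\delta}$, which is result B.

\subsection{Random packing}

We start from $u_{0}=x_{1}/L$ in the slab, with $E[u_{0}]=A/L$, and update the trial function after each insertion. The earlier spheres and the two exterior half-spaces are called obstacles. The current function $u$ is constant on each of them.

Let $B$ be the new sphere, of radius $r$, and let $kB$ be the concentric sphere of radius $kr$. Let $F$ be the union of the obstacles and the closed exterior of $2B$. Almost surely $\Delta=\dist(B,F)\in(0,r]$. With $\sigma,v$ from Eq.\ \eqref{sigma} and $\bar u$ the mean of $u$ over $6B$, set
\begin{equation}
u_{\rm new}=vu+(1-v)\bar u,
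\end{equation}
and do the same at the periodic images. This function is constant on $B$ and unchanged on $F$. Write $e=\int_{6B}|\nabla u|^{2}dx$. By Eq.\ \eqref{vlip},
\begin{equation}
E[u_{\rm new}]-E[u]\leq e+2\int_{2B\setminus(B\cup F)}\frac{(u-\bar u)^{2}}{\sigma^{2}}\,dx.\label{increase}
\end{equation}

All obstacles have radius at least $r$, so at most $C$ of them meet $2B$. In the region of integration $\sigma^{-2}\leq r^{-2}+\sum_{B'}\sigma_{B'}^{-2}$, where the sum is over these obstacles and $\sigma_{B'}=\dist(\cdot,B)+\dist(\cdot,B')$. The term $r^{-2}$ contributes at most $Ce$, by the Poincar\'{e} inequality.

For an obstacle $B'$ on which $u=U'$ we have three estimates:
\begin{align}
&\int_{2B\setminus B'}\frac{(u-U')^{2}}{\dist(\cdot,B')^{2}}\,dx\leq Ce,\\
&(U'-\bar u)^{2}\leq Cr^{2-d}e,\\
&\int_{2B}\sigma_{B'}^{-2}\,dx\leq Cr^{d-2}(r/\Delta)^{1/2}.
\end{align}
The first is Hardy's inequality along the normals of $B'$. The relevant segments lie in $6B$ and have a bounded Jacobian. The second is the Poincar\'{e} inequality, since $B'\cap 6B$ contains a sphere of radius $r$. For the third, Eq.\ \eqref{lens} bounds the volume of $\{\sigma_{B'}\leq s\}$ by $Cr^{d-3/2}s^{3/2}$, and we sum over dyadic $s$ between $\Delta$ and $r$. Altogether, the right-hand side of Eq.\ \eqref{increase} is at most $C(r/\Delta)^{1/2}e$.

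Next we average over the center of $B$. Among the allowed centers within $6r$ of a given point, those with $\Delta\leq s$ fill a volume of at most $Cr^{d-1}s$. The integral of $(r/\Delta)^{1/2}$ over all these centers is therefore at most $Cr^{d}$. If the allowed volume is at least $aV$, the probability density of the center is at most $1/(aV)$. Interchanging the two integrations gives the conditional average
\begin{equation}
\langle E[u_{\rm new}]\rangle\leq\bigl(1+Cr^{d}/aV\bigr)E[u].
\end{equation}

We iterate, discarding a history as soon as its allowed volume drops below $aV$. The final trial function has $\langle\chi_{a}E[u]\rangle\leq e^{Cf/a}A/L$, and Eq.\ \eqref{upper1} gives Eq.\ \eqref{resultC}. The allowed volume is always at least $V/2-2^{d}fV$, which completes the proof of result C.

\section{Comparison with simulations and experiments}
\label{sec_compare}

In 2D we may take the Apollonian packing between two parallel lines as the filling in result B. For this packing $\sum_{i}\rho_{i}^{\delta}$ converges whenever $\delta$ exceeds the Hausdorff dimension of the residual set \cite{Boy73a}, which is rigorously known to be $1.30568\ldots$ \cite{Vyt24}. So $\delta=1.306$ is admissible, and
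\begin{equation}
\alpha_{c}\geq 1.694\quad\text{in 2D}.
\end{equation}
Neither the threshold $\alpha=1$ of Refs.\ \cite{Buo11,Bur14} nor the saturation near $\alpha=1.5$ of Ref.\ \cite{Gro12} extends to all packings. Moreover, Eq.\ \eqref{gammaB} gives $\gamma<\alpha/2$ for $0.612<\alpha<1.388$. In that range a clustered glass transmits more than the nonequilibrium L\'{e}vy walk.

In 3D the Apollonian packing is also space-filling \cite{Boy73b}. Its exponent is about $2.474$, a value known only numerically \cite{Bor94}. With that input $\alpha_{c}\gtrsim 1.52$, and at the value $\alpha=1$ of the experiment \cite{Bar08} clustering gives $\gamma\lesssim 0.48$. By result C the same spheres placed at random have $\gamma=1$. The size distribution alone therefore does not determine $\gamma$.

Result C proves the inference of Ref.\ \cite{Bur14} as long as the acceptance rate $a$ stays bounded away from zero. At maximal filling, as in the simulations of Ref.\ \cite{Gro12}, we have no such bound on $a$. Result A applies to those packings as well. Our constants are too crude to describe samples of laboratory size.

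\section{Conclusion}
\label{sec_conclude}

We have proved that diffusive transmission coexists with a divergent second moment for every arrangement of the spheres. By Eq.\ \eqref{gammaA}, no arrangement with $\alpha<2$ reaches the exponent of the equilibrium L\'{e}vy walk. The threshold valid for all arrangements lies strictly between $1$ and $2$.

Two assumptions are essential. Roundness is one: a slab tiled with transparent cubes has $T=1$. Diffuse illumination is the other: a square lattice of touching discs lets a fraction of order $L^{-1/2}$ of a beam along its axis pass unscattered.

The closest mathematical precedent that we know is Larman's theorem \cite{Lar66}, that the exponent of convergence of a space-filling sphere packing exceeds $d-1$ by a fixed amount. That is a statement about the volume left over by the spheres, and result A is its counterpart for the conductance. It implies a volume bound of the same kind, since Eqs.\ \eqref{lower} and \eqref{resultA} give $1-f\geq cL^{\epsilon-1}/\Lambda$ for large $L$.

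We have not evaluated the $\epsilon$ that the proof provides, and it is certainly far from optimal. The exact value of $\alpha_{c}$ remains open, as does the need for the logarithm for touching discs.

\appendix

\section{Toll around a sphere}
\label{app_toll}

\subsection{Formulation of the problem}

Consider any family of spheres in $\mathbb{R}^{d}$ with radii at least $1$ and mutual distances at least $1$. We find $\kappa\leq 1/2$, $0<\eta\leq 1/4$, and $K\geq 1/\kappa$, depending only on $d$, such that each sphere $B$ of radius $r$ has a bounded Borel function $g_{B}\geq 0$ with these properties:
\begin{itemize}
\item[(i)] It vanishes on all spheres and at distances $\geq\kappa^{2}r$ from $B$.
\item[(ii)] One has $\int g_{B}\,ds\geq 1$ on every path that joins $B$ to another sphere of radius $\geq r$, or to a point at distance $\geq\kappa^{2}r$ from $B$.
\item[(iii)] For every ball $Y$ of radius $\kappa r$,
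\begin{equation}
\int_{Y}g_{B}^{2}\,dx\leq KSr^{-\eta},\quad S=(\kappa r)^{d-1}.
\end{equation}
\end{itemize}
In this Appendix $C$ depends only on $d$, and not on $\kappa$, $\eta$, or $K$.

The support of $g_{B}$ is covered by $C\kappa^{1-d}$ balls of radius $\kappa r$. By Eq.\ \eqref{lens}, the part of it within distance $\kappa^{2}r$ of a given larger sphere is covered by $C$ such balls. Property (iii) therefore implies
\begin{align}
\int g_{B}^{2}\,dx&\leq CKr^{d-1-\eta},\label{total}\\
\int_{\text{that part}}g_{B}^{2}\,dx&\leq C\kappa Kr^{d-1-\eta}.\label{contact}
\end{align}
The main text uses Eq.\ \eqref{total} with $\epsilon=\eta/2$.

The proof is by induction on $\lfloor\log_{2}r\rfloor$. We construct a toll for a layer around $B$ from the tolls of smaller spheres. We then put many layers in series. They are nearly disjoint, because a smaller sphere comes close to $B$ on only a small part of its surface.

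\subsection{A single layer}

Write $h=\dist(\cdot,B)$ and take $1\leq t\leq\kappa^{2}r$. Assume that (i)--(iii) hold for all spheres of radius less than $t$. Let $F$ be the union of $\{h\geq t\}$ and all spheres other than $B$ of radius at least $t$. Define $\sigma\geq 1$ and $v$ by Eq.\ \eqref{sigma}, and set
\begin{equation}
g_{t}=1_{h<t}\Bigl(\frac{1_{\text{outside spheres}}}{\sigma}+\sum_{B'}({\rm osc}_{B'}v)\,g_{B'}\Bigr).\label{gt}
\end{equation}
The sum is over the spheres $B'$ of radius $r'<t$ that meet $\{h<t\}$.

The function $g_{t}$ satisfies (i). To check (ii), follow the path from $B$ until it first hits $F$. It joins each $B'$ that it meets to the larger sphere $B$, so it pays the toll of $B'$. Since $v$ rises from $0$ to $1$, Eqs.\ \eqref{vlip} and \eqref{cover} give $\int g_{t}\,ds\geq 1$.

Fix $Y$, and let $Y'$ be the concentric ball of radius $5\kappa r$. We claim that
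\begin{equation}
{\rm Vol}\{x\in Y'\setminus B:\sigma\leq s\}\leq CSs\,(s/t)^{1/2}\label{volume}
\end{equation}
for $0<s\leq 3t$. For $s\geq t$ this follows from the volume of a shell of thickness $s$. For $s<t$ the set is covered by the lenses between $B$ and spheres of radius at least $t$, and we count these as follows.
\begin{itemize}
\item At most $C(\kappa r/R)^{d-1}$ of the spheres involved have a radius in $[R,2R)$, for $t\leq R\leq\kappa r$. By Eq.\ \eqref{lens} they contribute at most $CSs(s/R)^{(d-1)/2}$. This is summable over octaves.
\item At most $C$ of them have a radius above $\kappa r$. Each contributes at most $Cs(rs)^{(d-1)/2}=CSs(s/\kappa^{2}r)^{(d-1)/2}$.
\end{itemize}
Since $t\leq\kappa^{2}r$, Eq.\ \eqref{volume} follows. Summation over dyadic $s$ gives, for $R\geq 1$,
\begin{equation}
\int_{(Y'\setminus B)\cap\{\sigma\leq 3t\}}\frac{dx}{(R+\sigma)^{2}}\leq CS(Rt)^{-1/2}.\label{integral}
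\end{equation}

Let $\|\cdot\|$ be the norm in $L^{2}(Y)$, and put $Z_{t}=(KSt^{-\eta})^{1/2}$. By Eq.\ \eqref{integral} with $R=1$, the first term of Eq.\ \eqref{gt} has norm at most $CK^{-1/2}Z_{t}\leq C\kappa^{1/2}Z_{t}$.

A sphere $B'$ that contributes on $Y$ lies inside the domain of Eq.\ \eqref{integral}. By Eq.\ \eqref{vlip}, for every $x\in B'$,
\begin{equation}
{\rm osc}_{B'}v\leq\min\Bigl(1,\frac{4r'}{\sigma(x)}\Bigr)\leq\frac{5r'}{r'+\sigma(x)}.
\end{equation}
We square this, average over $x\in B'$, and sum over the octave $R\leq r'<2R$:
\begin{equation}
\sum_{B'}({\rm osc}_{B'}v)^{2}\leq CR^{2-d}S(Rt)^{-1/2}.
\end{equation}
The supports of the $g_{B'}$ in one octave overlap at most $C$ times. By Eq.\ \eqref{total}, this octave contributes to Eq.\ \eqref{gt} a function of squared norm at most
\begin{equation}
CKSR^{1/2-\eta}t^{-1/2}\leq CZ_{t}^{2}(R/t)^{1/4}.\label{octave}
\end{equation}
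The triangle inequality over $R=1,2,4,\ldots<t$ gives
\begin{equation}
\|g_{t}\|\leq CZ_{t}.\label{normall}
\end{equation}

Only a small part of this norm comes from the region $h<\kappa^{6}t$ next to $B$. The octaves with $R<\kappa^{4}t$ have total norm at most $C\kappa^{1/2}Z_{t}$, by Eq.\ \eqref{octave}. For the other octaves $\kappa^{6}t\leq\kappa^{2}r'$. In this region we may then use Eq.\ \eqref{contact} in place of Eq.\ \eqref{total}, which gains a factor $\kappa$ in Eq.\ \eqref{octave}. Thus
\begin{equation}
\|1_{h<\kappa^{6}t}\,g_{t}\|\leq C\kappa^{1/2}Z_{t}.\label{normtail}
\end{equation}

\subsection{Layers in series}

For an integer $N\geq 2$, choose
\begin{equation}
\kappa=\frac{1}{N},\quad\eta=\frac{\ln 2}{3N\ln N},\quad r_{0}=N^{6N}.
\end{equation}
Then $\eta\leq 1/4$ and $r_{0}^{\eta}=4$.

If $r\leq r_{0}$, take $g_{B}=1/w$ on the shell $0<h<w$, with $w=\min(1,\kappa^{2}r)\geq\kappa^{2}$. Properties (i) and (ii) are immediate. Since $\|g_{B}\|^{2}\leq CS\kappa^{-2}$ and $r^{-\eta}\geq 1/4$, property (iii) holds with $K=CN^{2}$. This fixes $K$ and starts the induction.

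If $r>r_{0}$, take
\begin{equation}
g_{B}=\frac{1}{N}\sum_{j=1}^{N}g_{t_{j}},\quad t_{j}=\kappa^{6j-4}r.
\end{equation}
All $t_{j}$ lie in $[1,\kappa^{2}r]$, so the induction hypothesis applies. Properties (i) and (ii) are preserved by the average. Also $Z_{t_{j}}\leq 2Z_{r}$, because $t_{j}\geq r/r_{0}$.

Split each $g_{t_{j}}$ at $h=\kappa^{6}t_{j}$. The outer parts have disjoint supports, so their squared norms add, and each obeys Eq.\ \eqref{normall}. The inner parts obey Eq.\ \eqref{normtail}. Hence
\begin{equation}
\|g_{B}\|\leq C(N^{-1/2}+\kappa^{1/2})Z_{r}=2CN^{-1/2}Z_{r}.
\end{equation}
The constant does not depend on $N$. Fixing $N\geq 4C^{2}$ gives $\|g_{B}\|\leq Z_{r}$, which is (iii) and closes the induction.

\section{Touching spheres}
\label{app_touch}

\subsection{Reduction to short gaps}

We prove Eq.\ \eqref{upper2}. Let $U_{B}$ be the value of $u$ on the core of $B$, and note that $E=E[u]\geq A/L$. Radial integration from the core to the surface gives
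\begin{equation}
\sum_{B}\int_{\partial B}(u-U_{B})^{2}\,d\Sigma\leq CE.\label{trace}
\end{equation}

Call two spheres \textit{close} if their distance is less than $1$, and let $\rho$ be the smaller radius. Segments parallel to their line of centers, within $\sqrt{\rho}/2$ of it, join the two cores and have length at most $4$. A point belongs to at most $C$ such tubes. Integration along the segments gives
\begin{equation}
\sum_{\text{close pairs}}\rho^{(d-1)/2}(U_{B}-U_{B'})^{2}\leq CE.\label{pairs}
\end{equation}

The $n$ spheres on a line divide it into gaps, of which the first and last are infinite. Call a gap short if its length is less than $1$, and long otherwise. Let $\tilde u=u$ on long gaps. On a short gap let $\tilde u$ be the value $U_{B}$ of the preceding sphere. Since $Q_{\ell}^{1/2}$ is a seminorm, we can estimate separately $u-\tilde u$, the continuous part of $\tilde u$, and the jumps of $\tilde u$.

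On a short gap that starts at $x\in\partial B$,
\begin{equation}
\int(u-\tilde u)^{2}ds\leq 2[u(x)-U_{B}]^{2}+2\int|\nabla u|^{2}ds.
\end{equation}
Also $Q_{\ell}[u-\tilde u]\leq 4\int(u-\tilde u)^{2}d\tau$. By Eqs.\ \eqref{lines} and \eqref{trace}, the contribution to ${\cal E}$ is at most $CE/A$. The continuous part of $\tilde u$ obeys the same bound, as in Eq.\ \eqref{upper1}.

Jumps $J_{i}$ at optical depths $\tau_{i}$ contribute to $Q_{\ell}$ the amount
\begin{equation}
\sum_{i,j}J_{i}J_{j}e^{-|\tau_{i}-\tau_{j}|}\leq C\sum_{i}J_{i}^{2}/w_{i}.
\end{equation}
The inequality holds for any positive weights $w_{i}$ whose sum over each unit $\tau$-interval is at most $C$. It follows from $2|J_{i}J_{j}|\leq J_{i}^{2}w_{j}/w_{i}+J_{j}^{2}w_{i}/w_{j}$.

There are two kinds of jump. At an end $x\in\partial B$ of a long gap the jump is $\pm[u(x)-U_{B}]$. We give it weight $1$, and Eq.\ \eqref{trace} bounds the total by $CE/A$. At the far end of a short gap, between $B$ and $B'$, the jump is $U_{B'}-U_{B}$. We give it weight
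\begin{equation}
w=\min(1,s_{-}+s_{0}+s_{+})+1/n,
\end{equation}
where $s_{0}$ is the length of this gap and $s_{\pm}$ are the lengths of the adjacent gaps. The condition on the weights holds, because a unit $\tau$-interval has total gap length $l_{\rm mfp}$ and only a bounded number of the weights involve gaps that extend beyond it.

In view of Eq.\ \eqref{pairs}, it remains to show for each close pair that
\begin{equation}
\int\frac{d\mu}{w}\leq\frac{C\Lambda}{A}\,\rho^{(d-1)/2},\label{goal}
\end{equation}
where the integral is over the lines with a short gap between that pair.

\subsection{Lines through two narrow gaps}

Let $B$ be the smaller sphere. The line crosses $\partial B$ at a point $x$ that bounds the short gap, and at a second point $y$. If $w\leq z<1$, then $x$ is within $z$ of $B'$, and $y$ is within $z$ of some sphere other than $B$.

By Eq.\ \eqref{lens}, these points $x$ fill an area of at most $C(\rho z)^{(d-1)/2}$. The same bound with $z=1$ shows that all lines in Eq.\ \eqref{goal} together have measure at most $C\rho^{(d-1)/2}/A$.

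The points $y$ fill an area of at most $C\rho^{d-1}z^{(d-1)/2}$. Indeed, for $2\leq R\leq\rho$ there are at most $C(\rho/R)^{d-1}$ neighbors with a radius in $[R,2R)$, and each covers an area of at most $C(Rz)^{(d-1)/2}$. The sum over octaves converges. There are at most $C$ neighbors larger than $B$, and each covers at most $C(\rho z)^{(d-1)/2}$.

A chord meets the normals at both ends at an angle with cosine $|x-y|/2\rho$. The lines through $d\Sigma_{x}$ and $d\Sigma_{y}$ thus have measure
\begin{equation}
CA^{-1}\rho^{-2}|x-y|^{3-d}\,d\Sigma_{x}\,d\Sigma_{y}.
\end{equation}
For $d=2,3$ this is at most $CA^{-1}\rho^{1-d}d\Sigma_{x}d\Sigma_{y}$, and we multiply the two areas. For $d\geq 4$ we use only the restriction on $x$. The result is
\begin{equation}
\mu(w\leq z)\leq\frac{C}{A}\,\rho^{(d-1)/2}\times\begin{cases}z^{d-1},&d=2,3,\\ z^{(d-1)/2},&d\geq 4.\end{cases}
\end{equation}

For $d\geq 3$ the power of $z$ exceeds $1$, so integration against $z^{-2}dz$ gives Eq.\ \eqref{goal} with $\Lambda=1$.

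For $d=2$ we first set aside the grazing lines with $\omega_{1}<L^{-2}$. Since $0\leq u\leq 1$, they have $Q_{\ell}[u]\leq 1+2\tau_{\ell}\leq CL/\omega_{1}$. They contribute at most $C/L\leq CE/A$ to ${\cal E}$. Every other line crosses $n\leq CL^{3}$ spheres, so $w\geq cL^{-3}$, and the integral over $z$ gives $\Lambda=\ln L$. If the spheres keep a fixed minimal distance, $w$ is bounded below and no logarithm appears. This proves Eq.\ \eqref{upper2}.

\end{document}
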